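\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}

\title{Generalized Hermite processes, uniqueness of kernels and a converse limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Hermite process is a self-similar process with stationary increments, obtained from a homogeneous kernel $g$ by multiple Wiener-It\^o integration. We ask whether the law of the process determines $g$. We prove that it does within the kernels of Class (L) of order two, and within the nonnegative kernels of Class (B) of any order. We then introduce a Class (R), which contains the Hermite kernels, their non-symmetric versions, and a dense $G_\delta$ set of kernels in every order $k\ge2$. For this class, any process in Wiener chaos with the same law is the same multiple integral written in other coordinates. A converse to the non-central limit theorems follows: multiple integrals of order $k$ converge in law to such a process if and only if their kernels converge in $L^2$ after isometries of the noise.

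\medskip
\noindent\textbf{AMS Classification:} 60G18, 60H05, 60F05
\end{abstract}

\section{Introduction}

A real-valued process $Z$ is called $H$-sssi if its increments are stationary and $\{Z(at)\}$ has the law of $\{a^HZ(t)\}$ for every $a>0$. By the theorem of \citet{lamperti}, these are the processes which occur as limits of normalized partial sums of stationary sequences. Under long-range dependence, the classical limits are the Hermite processes of \citet{DM} and \citet{taqqu}.

\citet{BT} enlarged this family considerably. Starting from a class of homogeneous functions $g$ used by \citet{MO}, they defined the \emph{generalized Hermite process}
\[
Z(t)=I_k(h_t),\qquad h_t(x_1,\ldots,x_k)=\int_0^t g(s-x_1,\ldots,s-x_k)\,ds,
\]
where $I_k$ is the $k$-tuple Wiener-It\^o integral with respect to a Brownian motion $W$. They singled out two classes of kernels, called (B) and (L), and proved that each kernel of Class (L) arises in a non-central limit theorem.

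To know how large this family of limits is, one has to know when two kernels give the same law. Take the kernels to be symmetric. Replacing $W$ by $-W$ multiplies $Z$ by $(-1)^k$, so the best possible answer is that $g$ is determined up to this sign. \citet{MT} used cumulants to compare the processes with kernels $x_1^{\gamma_1}x_2^{\gamma_2}$. \citet{BT3} corrected the formula for their third moment, and confirmed by evaluating it numerically that the new family is strictly larger than the family of Hermite processes. Other work on self-similar processes in Wiener chaos concerns their paths, expansions and variations; see \citet{arras}, \citet{AHL} and \citet{assaad}. We know of no uniqueness theorem for an infinite-dimensional family of kernels. The difficulty is that a cumulant is a sum over many diagrams, and the law does not reveal the individual terms. In fact two self-similar processes in the second chaos can have the same law and inequivalent kernels (Remark \ref{Rem:levy}).

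In this paper we prove the following.
\begin{enumerate}[(a)]
\item In order two, distinct kernels of Class (L) give distinct laws (Theorem \ref{Thm:two}).
\item In any order, distinct nonnegative kernels of Class (B) give distinct laws (Theorem \ref{Thm:B}).
\item In any order $k\geq2$ there is a Class (R) of kernels which are determined by the law among \emph{all} kernels. More strongly, every process in a finite sum of Wiener chaoses with the law of $Z$ has the form $I_k(U^{\otimes k}h_t)$ for a linear isometry $U$ (Theorem \ref{Thm:R} and Corollary \ref{Cor:R}). Class (R) contains all finite linear combinations of products of powers, and it contains a dense $G_\delta$ subset of the space of kernels (Section \ref{Subsec:examples}).
\item For a kernel of Class (R), multiple integrals of order $k$ converge in law to $Z$ if and only if their kernels converge in $L^2$ after isometries (Theorem \ref{Thm:converse}).
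\end{enumerate}
No smoothness of the kernels is assumed. Together, (b) and (c) separate all the examples given in \cite{BT}. The non-central limit theorems of \cite{DM,taqqu,surgailis,BT} are proved by showing that kernels converge, and (d) says that for these limits there is no other mechanism. We do not settle the uniqueness problem for every kernel; Remark \ref{Rem:open} says what is left.

Three earlier ideas are used. The law of a chaos determines its large deviation rate function (\citet{ledoux}). The quadratic variation of a Hermite process converges to a Rosenblatt process, which is the reproduction property of \citet{CTV}; see \cite{assaad} for quadratic variations of generalized Hermite processes. Finally, a sequence in a fixed chaos can be asymptotically decomposed into polynomials of asymptotically Gaussian variables, as in \citet{DS} and \citet{HMP}.

Section \ref{Sec:review} recalls the definitions, and Section \ref{Sec:law} collects what can be read directly from the law of a chaos. Kernels of order two are treated in Section \ref{Sec:two}, and kernels of arbitrary order in Section \ref{Sec:any}. The converse limit theorem is in Section \ref{Sec:converse}.

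\section{Brief review of generalized Hermite processes}\label{Sec:review}

We write $\bx=(x_1,\ldots,x_k)$, $\bone=(1,\ldots,1)$, and $|\bx|$ for the Euclidean norm. The symbol $\|\cdot\|$ denotes a Hilbert space norm. The letter $J$ denotes a bounded interval of positive length, and $C$ a constant which may change from line to line. When two processes are compared, a prime marks the objects attached to the second.

For a real Hilbert space $\fH$, we denote by $I_k(f)$ the multiple Wiener-It\^o integral of $f\in\fH^{\otimes k}$ with respect to an isonormal process over $\fH$. For symmetric $f$ one has $\E I_k(f)^2=k!\|f\|^2$. On a finite sum of chaoses all $L^p$ norms are equivalent. A symmetric tensor of order two is identified with a self-adjoint Hilbert-Schmidt operator. See \citet{janson} for these facts.

\begin{Def}[\cite{BT}]\label{Def:kernel}
A \emph{generalized Hermite kernel} of order $k$ is a measurable function $g$ on $(0,\infty)^k$, not a.e.\ zero, which is homogeneous of degree $\alpha\in(-\frac{k+1}2,-\frac k2)$ and satisfies $\int|g(\bx)g(\bone+\bx)|\,d\bx<\infty$.

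It is of \emph{Class (B)} if it is a.e.\ continuous and $|g(\bx)|\le C|\bx|^\alpha$.

It is of \emph{Class (L)} if it is a.e.\ continuous and $|g|\le g^*$, where $g^*$ is a finite positive combination of monomials
\begin{equation}\label{eq:monomial}
\prod_{j=1}^kx_j^{\gamma_j},\qquad -1<\gamma_j<-\tfrac12,\qquad \sum_j\gamma_j=\alpha .
\end{equation}
\end{Def}

Since $|\bx|^\alpha\le\prod_jx_j^{\alpha/k}$, Class (B) is contained in Class (L). \emph{All kernels below are symmetric.} They are extended by zero to $\R^k$, and kernels which agree a.e.\ are identified.

For a bounded function $\phi$ with compact support, put
\[
h_\phi(\bx)=\int_\R\phi(s)g(s\bone-\bx)\,ds,\qquad Z(\phi)=I_k(h_\phi),
\]
and write $h_J$ for $h_{1_J}$. With $H=\alpha+k/2+1\in(1/2,1)$, the computation in Section 3 of \cite{BT} gives
\begin{equation}\label{eq:norm}
\|h_\phi\|^2=C_g\iint\phi(s)\phi(t)|s-t|^{2H-2}\,ds\,dt,\qquad C_g=\int g(\bx)g(\bone+\bx)\,d\bx>0 .
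\end{equation}
The process $Z(t)=I_k(h_t)$, where $h_t=\int_0^tg(s\bone-\cdot)\,ds$, is $H$-sssi. We index it by $t\in\R$; its law is determined by its law on $t\ge0$. By (\ref{eq:norm}), this law determines the joint law of the $Z(\phi)$. By Lebesgue's differentiation theorem, the functions $h_J$ determine $g$.

We shall also use the beta integral: for $\gamma,\delta\in(-1,-1/2)$,
\begin{equation}\label{eq:beta}
\int_\R(s-x)_+^{\gamma}(t-x)_+^{\delta}\,dx\le C|s-t|^{\gamma+\delta+1},
\end{equation}
and the left side is a constant multiple of the right side when $\gamma=\delta$.

\section{What the law of a chaos determines}\label{Sec:law}

\begin{Lem}\label{Lem:basic}
\begin{enumerate}[(i)]
\item If $F$ lies in a finite sum of chaoses, the highest order present in $F$ is determined by the law of $F$.
\item If $I_1(f)+I_2(A')$ has the law of $I_2(A)$, then $f=0$, and $A$ and $A'$ have the same nonzero eigenvalues with the same multiplicities.
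\end{enumerate}
\end{Lem}
\begin{proof}
If the highest order is $m\geq1$, then $-\log P(|F|>t)$ is comparable to $t^{2/m}$ for large $t$ (\cite{janson}, Theorem 6.12). This gives (i).

For (ii), let $\lambda_j$ be the eigenvalues of $A'$ and $f_j$ the coordinates of $f$ in an eigenbasis. The cumulant generating function is
\[
\sum_j\Big(-\lambda_jz-\tfrac12\log(1-2\lambda_jz)+\frac{z^2f_j^2}{2(1-2\lambda_jz)}\Big).
\]
Its derivative is meromorphic in $\mathbb C$, with residue at $1/(2\lambda)$ equal to $-1/2$ times the multiplicity of $\lambda$. So the nonzero eigenvalues agree, and comparing variances gives $f=0$.
\end{proof}

In particular, two generalized Hermite processes with the same law have the same order $k$ and the same $H$. For $k=1$ the kernel is a multiple of $x^\alpha$ and there is nothing more to prove. We assume $k\ge2$ from now on.

If $F$ has highest order $m\ge1$, with kernel $f$ in that order, we call
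\[
F[\xi]=\langle f,\xi^{\otimes m}\rangle,\qquad \xi\in\fH,
\]
the \emph{skeleton} of $F$. It is weakly continuous on bounded sets.

\begin{Pro}\label{Pro:skeleton}
Let $(F_\iota)$ and $(F'_\iota)$ be families of nonconstant random variables, each in a finite sum of chaoses, over $\fH$ and $\fH'$ respectively. Suppose that the families have the same finite-dimensional distributions. Then for every $\xi\in\fH$ there is $\xi'\in\fH'$ such that
\[
\|\xi'\|\le\|\xi\|\qquad\text{and}\qquad F'_\iota[\xi']=F_\iota[\xi]\ \text{ for all }\iota .
\]
\end{Pro}
\begin{proof}
Take a finite subfamily, with highest orders $m_\iota$. As $\epsilon\to0$, the vector $(\epsilon^{m_\iota}F_\iota)$ satisfies a large deviation principle with speed $\epsilon^{-2}$ and good rate function
\[
z\mapsto\min\{\tfrac12\|\xi\|^2:\ F_\iota[\xi]=z_\iota\text{ for all }\iota\}.
\]
For a single order this is the theorem of \cite{ledoux}. For several orders, it follows from the contraction principle when the kernels have finite rank. One passes to general kernels by exponential approximation (\cite{DZ}, Theorem 4.2.23), using the bound $P(|F|>t)\le C\exp(-c(t/\|F\|_{L^2})^{2/m})$, valid for $F$ of order at most $m$.

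The rate function is determined by the law, so $\xi'$ exists for each finite subfamily. The sets of solutions $\xi'$ are weakly compact and have the finite intersection property.
\end{proof}

\begin{Rem}\label{Rem:levy}
The law does not determine the kernels up to isometry in general. Let $W_1,\ldots,W_4$ be independent Brownian motions. The processes
\[
\int_0^t(W_1\,dW_2-W_2\,dW_1)\qquad\text{and}\qquad\int_0^t(W_1\,dW_3+W_2\,dW_4)
\]
are self-similar and lie in the second chaos. They have the same law, since each is a Brownian motion run with the independent clock $\int_0^t(W_1^2+W_2^2)\,ds$ (see \cite{IW}, Section VI.6). Take the operators of the increments over three successive disjoint intervals. Their product is zero for the second process and nonzero for the first, so no isometry relates the two.
\end{Rem}

\section{Kernels of order two}\label{Sec:two}

\begin{Thm}\label{Thm:two}
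If two kernels $g,g'$ of Class (L) and of order two define processes with the same law, then $g=g'$.
\end{Thm}

The proof looks at the process before time $0$, in logarithmic time. There the process is stationary, and its transfer function is analytic however rough $g$ may be. Put
\[
f(y,z)=e^{(y+z)/2}g(e^y-1,e^z-1)\,1_{\{y,z>0\}},
\]
\[
M(u,v)=\iint f(y,z)e^{-iuy+ivz}\,dy\,dz,\qquad a(u)=M(u,u).
\]

\begin{Lem}\label{Lem:M}
\begin{enumerate}[(i)]
\item $M$ is real-analytic, and $M(v,u)=M(-u,-v)=\overline{M(u,v)}$. The function $a$ is real and even, and tends to zero at infinity.
\item The map $p\mapsto M(\cdot,\cdot+p)$ is bounded and continuous from $\R$ to $L^2(\R)$.
\item Each of the linear maps $g\mapsto M(u,u)$ and $g\mapsto M(u,-u)$, with values in the functions of $u$, is injective.
\end{enumerate}
\end{Lem}
\begin{proof}
The function $|f|$ is bounded by a finite sum of terms $Cy^{\gamma_1}z^{\gamma_2}e^{-\delta(y+z)}$, with $\delta>0$ and $\gamma_1+\gamma_2=H-2$. Since $f$ is also real and symmetric, (i) follows.

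The function $M(\cdot,\cdot+p)$ is the Fourier transform of $c\mapsto\int f(c+z,z)e^{ipz}dz$. By (\ref{eq:beta}) this is bounded by $C|c|^{H-1}e^{-\delta|c|}$, which is in $L^2$. Dominated convergence gives (ii).

For (iii), let $\mathcal L(s,t)=\iint g(x_1,x_2)e^{-sx_1-tx_2}d\bx$. This function is symmetric and homogeneous of degree $-H$. With $\zeta_1=\frac12+iu$ and $\zeta_2=\frac12-iv$,
\begin{align*}
M(u,v)&=\iint g(x_1,x_2)(1+x_1)^{-\zeta_1}(1+x_2)^{-\zeta_2}\,d\bx\\
&=\frac{\Gamma(\zeta_1+\zeta_2-H)}{\Gamma(\zeta_1)\Gamma(\zeta_2)}\int_0^1\theta^{\zeta_1-1}(1-\theta)^{\zeta_2-1}\mathcal L(\theta,1-\theta)\,d\theta .
\end{align*}
Here we inserted $\Gamma(\zeta)(1+x)^{-\zeta}=\int_0^\infty s^{\zeta-1}e^{-s(1+x)}ds$ twice and integrated out the sum of the two new variables. All integrals converge absolutely because $\gamma_j<-1/2$.

For $v=u$, the last integral is a Fourier transform in the variable $\log(\theta/(1-\theta))$. For $v=-u$, it is a Fourier transform in the variable $\log(\theta(1-\theta))$, and $\mathcal L(\theta,1-\theta)$ is a function of this variable by symmetry. In both cases it determines $\mathcal L$, hence $g$.
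\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:two}]
\emph{Step 1: traces.} Let $\chi$ be bounded with compact support. Put $\phi(s)=|s|^{-H}\chi(-\log|s|)$ for $s<0$, and $\phi(s)=0$ otherwise. The kernel $h_\phi$ is supported in $(-\infty,0)^2$. The unitary change of variable $x=-e^{-\tau}$ turns it into the operator $T_\chi$ on $L^2(\R)$ with kernel
\[
T_\chi(\tau_1,\tau_2)=\int\chi(\tau)f(\tau-\tau_1,\tau-\tau_2)\,d\tau .
\]
By Lemma \ref{Lem:basic}(ii), the law of $Z$ determines $\tr T_\chi^n$ for $n\ge2$.

Replace $\chi$ by $1_{[-L,L]}+t\chi$, take the coefficient of $t^2$, and let $L\to\infty$. The operators $T_{1_{[-L,L]}}$ have norm at most $\|f\|_{L^1}$ and converge strongly to $T_1$, while $T_\chi$ is Hilbert-Schmidt. So the law determines
\begin{equation}\label{eq:traces}
\sum_{j=0}^n\tr\big(T_\chi T_1^jT_\chi T_1^{n-j}\big),\qquad n\ge0 .
\end{equation}
In Fourier variables, $T_1$ is multiplication by $a$, and $T_\chi$ has the kernel $(2\pi)^{-1}\widehat\chi(u-v)M(u,v)$. Hence (\ref{eq:traces}) equals $(2\pi)^{-2}\int|\widehat\chi(p)|^2D_p(F)\,dp$, where $F(x)=x^{n+1}$ and
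\[
D_p(F)=\int|M(u,u+p)|^2\,\frac{F(a(u))-F(a(u+p))}{a(u)-a(u+p)}\,du .
\]
The quotient is read as a derivative when the denominator vanishes.

By Lemma \ref{Lem:M}, $D_p(F)$ is bounded, continuous and even in $p$. Letting $|\widehat\chi|^2$ concentrate at $\pm p$, we find $D_p(F)=D'_p(F)$ for every $p$ and every polynomial $F$. By approximation, the same holds for every $F\in C^1(\R)$.

\emph{Step 2: level sets.} By Lemma \ref{Lem:M}, the analytic functions $a$, $a'$, $M(u,-u)$ and $M'(u,-u)$ are not identically zero, and $a$ and $a'$ are not constant. Call $\lambda\ne0$ \emph{ordinary} if it is not a critical value of $a$ or of $a'$, not the value of $a$ at a zero of $M(u,-u)$, and not the value of $a'$ at a zero of $M'(u,-u)$. All but countably many $\lambda$ are ordinary.

Fix an ordinary $\lambda$. The set $\Lambda=\{u:a(u)=\lambda\}$ is finite and symmetric. Suppose that $p\notin\Lambda-\Lambda$, and let $F$ run through smooth probability densities whose supports shrink to $\lambda$. Eventually $F(a(u))$ and $F(a(u+p))$ have disjoint supports, so the two terms of $D_p(F)$ can be integrated separately. We obtain
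\[
D_p(F)\longrightarrow\Phi_\lambda(p):=\sum_{u\in\Lambda}\frac1{|\dot a(u)|}\sum_{\pm}\frac{|M(u,u\pm p)|^2}{\lambda-a(u\pm p)},
\]
where $\dot a$ is the derivative of $a$. Therefore $\Phi_\lambda(p)=\Phi'_\lambda(p)$ for all but finitely many $p$.

\emph{Step 3: the last pole.} Suppose that $\Lambda$ is not empty, and put $u_\lambda=\max\Lambda$. Then $u_\lambda>0$, since $0$ is a critical point of $a$. The function $\Phi_\lambda$ is continuous for $p>2u_\lambda$. As $p\to2u_\lambda$, only two terms can be unbounded: $(u,\pm)=(-u_\lambda,+)$ and $(u_\lambda,-)$. They are equal by Lemma \ref{Lem:M}(i), and they are unbounded because $M(u_\lambda,-u_\lambda)\ne0$.

Thus $2u_\lambda$ is the largest pole of $\Phi_\lambda$. If $\Lambda$ is empty, then $\Phi_\lambda=0$. The same statements hold for $\Phi'_\lambda$. Hence, for every ordinary $\lambda$ in the range of $a$, we have $u'_\lambda=u_\lambda$, and so $a'(u_\lambda)=\lambda=a(u_\lambda)$.

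The analytic functions $a$ and $a'$ agree at uncountably many points, so $a=a'$. Lemma \ref{Lem:M}(iii) gives $g=g'$.
\end{proof}\section{Kernels of arbitrary order}\label{Sec:any}

\subsection{Nonnegative kernels of Class (B)}\label{Subsec:B}

\begin{Thm}\label{Thm:B}
If two nonnegative kernels $g,g'$ of Class (B) define processes with the same law, then $g=g'$.
\end{Thm}

The idea is that the cheapest way to make a very short increment large is to put a spike in the noise. Seen from a later time, the spike acts as a point mass. The response to several spikes then displays the values of the kernel.

Write $P_J(\xi)=\langle h_J,\xi^{\otimes k}\rangle$ and $p=P_{[0,1]}$. By Proposition \ref{Pro:skeleton}, $p$ and $p'$ have the same maximum on the unit ball of $L^2(\R)$. Multiplying both kernels by the same constant, we assume that this maximum is $1$.

\begin{Lem}\label{Lem:stable}
There is a function $w(x)=C_0(1+|x|)^{-\theta}$, with $\theta>1$, such that every $\xi\ge0$ with $\|\xi\|=1$ satisfies
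\[
\|(\xi-w)_+\|^2\le C(1-p(\xi)).
\]
\end{Lem}
\begin{proof}
Put $\delta=1-p(\xi)$. We may assume $\delta\le1/2$. Let
\[
G\xi(x)=\int h_{[0,1]}(x,\by)\,\xi^{\otimes(k-1)}(\by)\,d\by .
\]
The gradient of $p$ on the unit sphere is $k(G\xi-p(\xi)\xi)$. Along great circles, $p$ is at most $1$ and has bounded second derivative. Hence $\|G\xi-p(\xi)\xi\|^2\le C\delta$, and
\begin{equation}\label{eq:EL}
\xi\le2G\xi+r\qquad\text{for some }r\geq0\text{ with }\|r\|^2\le C\delta .
\end{equation}

Call $\theta$ \emph{admissible} if $\xi\le C(1+|x|)^{-\theta}+r$ for some $r\geq0$ with $\|r\|^2\le C\delta$, the constants being independent of $\xi$. Since $g(\bx)\le C|\bx|^\alpha$ and $H>1/2$,
\begin{equation}\label{eq:first}
\|h_{[0,1]}(x,\cdot)\|\le C\int_0^1|s-x|^{H-3/2}ds\le C(1+|x|)^{H-3/2}.
\end{equation}
By (\ref{eq:EL}) and the Cauchy-Schwarz inequality, $3/2-H\in(1/2,1)$ is admissible.

Let $\theta\in(1/2,1)$ be admissible, and put $w_\theta=(1+|x|)^{-\theta}$. By positivity and multilinearity, $G\xi\le CGw_\theta+r_1$ with $\|r_1\|^2\le C\delta$. The function $Gw_\theta$ is bounded by (\ref{eq:first}). For $|x|>2$,
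\[
Gw_\theta(x)\le C\int(|x|+|\by|)^\alpha\prod_{j=1}^{k-1}|y_j|^{-\theta}\,d\by=C|x|^{\alpha+(k-1)(1-\theta)},
\]
and
\[
\alpha+(k-1)(1-\theta)=-\theta-(1-H)-(k-2)(\theta-\tfrac12).
\]
By (\ref{eq:EL}), $\theta+1-H$ is admissible. Any exponent smaller than an admissible one is admissible, so finitely many steps lead to an admissible $\theta>1$.
\end{proof}

We choose one $w$ which serves for both kernels. The nonnegative unit vectors with $p(\xi)=1$ form a nonempty compact set, and they are all bounded by $w$. So $\int\xi$ attains its maximum on this set. Let $c\in(0,\infty)$ be the maximum and $\xi_*$ a maximizer.

If $\xi_n\ge0$, $\|\xi_n\|=1$ and $p(\xi_n)\to1$, then every weak limit point of $(\xi_n)$ is a unit vector in this set, and is therefore a limit point in norm. By dominated convergence,
\begin{equation}\label{eq:mass}
\limsup_n\int\min(\xi_n,w)\le c .
\end{equation}
The constant $c'$ is defined in the same way from $g'$.

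\begin{proof}[Proof of Theorem \ref{Thm:B}]
We shall use the following consequence of the Class (B) bound. If $J$ lies in a fixed bounded set, and some coordinate of $\bx$ is at least a fixed positive distance from $J$, then
\begin{equation}\label{eq:far}
h_J(\bx)+h'_J(\bx)\le C|J|\prod_j(1+|x_j|)^{\alpha/k}.
\end{equation}
Each factor on the right is bounded and belongs to $L^2(\R)$.

\emph{Step 1: spikes.} Fix a compact interval $B\subset(-\infty,0)$, distinct points $s_1,\ldots,s_N\in B$, and an interval $J\subset(0,\infty)$. We let $\epsilon\to0$; in Steps 1 and 2 the constants may depend on the $s_i$. Put
\[
\rho=\epsilon^{-1/2},\qquad \pi_i\xi(x)=\epsilon^{-1/2}\xi\Big(\frac{x-s_i}\epsilon\Big),\qquad p_i=\epsilon^{-H}P_{[s_i,s_i+\epsilon]},
\]
so that $p_i(\pi_i\xi)=p(\xi)$.

Let $\xi=\rho\sum_i\pi_i\xi_*$. By positivity, $p_i(\xi)\ge\rho^k$. For $i\ne j$ we have $\rho^2\langle\pi_i\xi_*,\pi_j\xi_*\rangle\le C\epsilon^{\theta-1}$, so $\|\xi\|^2=N\rho^2+o(1)$. Take $\xi'$ from Proposition \ref{Pro:skeleton} and put $\eta=|\xi'|$. As $g'\ge0$,
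\begin{equation}\label{eq:eta}
\|\eta\|^2\le N\rho^2+o(1),\qquad p'_i(\eta)\ge\rho^k,\qquad P'_J(\eta)\ge P_J(\xi).
\end{equation}

\emph{Step 2: $\eta$ also consists of spikes.} Partition $\R$ into intervals $E_i$, with $s_i$ in the interior of $E_i$. Write $\eta1_{E_i}=a_i\pi_i\eta_i$ with $a_i\ge0$, $\eta_i\geq0$ and $\|\eta_i\|=1$. Put
\[
D=\sum_ia_i^2\,(1-p'(\eta_i)),\qquad \mu_i=a_i\pi_i\min(\eta_i,w),\qquad \mu=\sum_i\mu_i .
\]
By Lemma \ref{Lem:stable}, $\|\eta-\mu\|^2\le CD$. Since $a_i\le C\rho$, we also have $\|\mu\|_{L^1}\le C$ and $1+\sqrt D\le C\rho$.

The difference $p'_i(\eta)-p'_i(\eta1_{E_i})$ involves only points $\bx$ with a coordinate outside $E_i$. By (\ref{eq:far}),
\[
p'_i(\eta)-a_i^kp'(\eta_i)\le C\epsilon^{1-H}(1+\sqrt D)^k\le C\epsilon^{1-H}\rho^{k-2}(1+D).
\]
Combine this with (\ref{eq:eta}) and take the power $2/k$. Using $1-x\le(1-x)^{2/k}\le1-\frac2kx$ on $[0,1]$, we get
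\[
a_i^2-\tfrac2ka_i^2(1-p'(\eta_i))\ge\rho^2-C\epsilon^{1-H}(1+D).
\]
Summing over $i$ and using $\sum_ia_i^2=\|\eta\|^2$ gives
\[
\tfrac2kD\le o(1)+C\epsilon^{1-H}(1+D).
\]
Hence $D\to0$. It follows that $a_i/\rho\to1$ and $p'(\eta_i)\to1$. By (\ref{eq:mass}),
\begin{equation}\label{eq:spikes}
\|\eta-\mu\|\to0,\qquad \mu_i(x)\le C\epsilon^{-1}w\Big(\frac{x-s_i}\epsilon\Big),\qquad\limsup_{\epsilon\to0}\int\mu_i\le c' .
\end{equation}

\emph{Step 3: reading the kernel.} Let $B_1\subset(-\infty,0)$ be a compact neighborhood of $B$. Outside $B_1$, $\mu$ tends to zero in $L^2$. By (\ref{eq:far}) and (\ref{eq:spikes}),
\[
P'_J(\eta)=P'_J(\mu1_{B_1})+o(1).
\]
On $B_1^k$, the functions $h_J$ and $h'_J$ are bounded, and by Fubini's theorem they are a.e.\ continuous. So for a.e.\ $(s_1,\ldots,s_N)$, they are continuous at all the points $(s_{i_1},\ldots,s_{i_k})$ with distinct indices.

Expand both sides of $P_J(\xi)\le P'_J(\eta)$ and let $\epsilon\to0$. On the left, $\rho\pi_i\xi_*$ converges weakly to $c$ times the point mass at $s_i$, and we drop the terms with a repeated index. We obtain
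\[
c^k\sum h_J(s_{i_1},\ldots,s_{i_k})\le c'^k\sum h'_J(s_{i_1},\ldots,s_{i_k})+CN^{k-1}.
\]
The sums are over distinct indices. The last term accounts for repeated indices on the right, and its constant does not depend on $N$ or on the $s_i$.

Now let the $s_i$ be independent with a bounded density $\varphi$ on $B$. Take expectations, divide by $N^k$ and let $N\to\infty$. This gives $c^kP_J(\varphi)\le c'^kP'_J(\varphi)$. Exchanging the two kernels gives equality.

By polarization, $c^kh_J=c'^kh'_J$ a.e.\ on $B^k$. Since $B$ and $J$ are arbitrary, $c^kg=c'^kg'$. The two processes have the same variance, so $c=c'$.
\end{proof}

\subsection{Kernels of Class (R)}\label{Subsec:R}

Fix $\gamma\in(-3/4,-1/2)$, and put $\Delta=-\gamma-1/2\in(0,1/4)$. Define
\[
K\xi(s)=\int(s-x)_+^\gamma\xi(x)\,dx,\qquad A_\chi=K^*\chi K,\qquad R(\chi)=I_2(A_\chi),
\]
where $\chi$ is a step function with compact support. We write $A_J$ and $R(J)$ when $\chi=1_J$. Thus $\langle\xi,A_J\xi\rangle=\int_J(K\xi)^2$, and $R([0,t])$ is a Rosenblatt process driven by the same Brownian motion as $Z$. By (\ref{eq:beta}), the kernel of $KK^*$ is a positive multiple of $|s-t|^{-2\Delta}$.

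\begin{Def}\label{Def:R}
A generalized Hermite kernel is of \emph{Class (R)} (R stands for ``Rosenblatt'') if, for some $\gamma\in(-3/4,-1/2)$, the variable $R([0,1])$ is an $L^2$ limit of polynomials of degree at most two in the variables $Z(t)$, $t\in\R$.
\end{Def}

Shifting and rescaling the Brownian motion shows that every $R(J)$ is then such a limit. Kernels of Class (R) are exhibited in Section \ref{Subsec:examples}.

\begin{Thm}\label{Thm:R}
Let $g$ be of Class (R). Let $\{Y(t),t\in\R\}$ have the law of $Z$, and suppose that each $Y(t)$ lies in a finite sum of chaoses over a Hilbert space $\fH$. Then there is a linear isometry $U:L^2(\R)\to\fH$ such that
\[
Y(t)=I_k(U^{\otimes k}h_t)\qquad\text{for all }t .
\]
Two isometries with this property are equal or opposite.
\end{Thm}

No compatibility of $Y$ with shifts or rescalings of its own noise is assumed. We need two lemmas, of which the first deals with the Rosenblatt process itself.

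\begin{Lem}\label{Lem:Ros}
Let $\chi\mapsto A'_\chi$ be a linear map from step functions to self-adjoint Hilbert-Schmidt operators on $\fH$. Suppose that $A'_\chi$ and $A_\chi$ have the same nonzero eigenvalues, with multiplicities, for every $\chi$. Then $A'_\chi=UA_\chi U^*$ for a linear isometry $U:L^2(\R)\to\fH$.
\end{Lem}
\begin{proof}
The hypothesis implies $A'_J\ge0$ and $\tr(A'_\chi A'_\psi)=\tr(A_\chi A_\psi)$. We construct $U$ from the top eigenvector of a distant increment.

Let $J_n=[n,n+1]$. The nonzero eigenvalues of $A_{J_n}$ are those of a positive multiple of the kernel $|s-t|^{-2\Delta}$ on $[0,1]^2$. By the Perron-Frobenius theorem, the largest one, $\lambda$, is simple and has a positive eigenfunction $\varphi$. Let $v_n$ and $v'_n$ be unit eigenvectors of $A_{J_n}$ and $A'_{J_n}$ for $\lambda$, with $v_n$ a positive multiple of $K^*\varphi(\cdot-n)$. Put $\delta_n=Kv_n(0)$. Then $Kv_n/\delta_n\to1$ uniformly on compact sets. Define
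\[
w_n(\chi)=\delta_n^{-1}A_\chi v_n,\qquad w'_n(\chi)=\delta_n^{-1}A'_\chi v'_n .
\]
Note that $w_n(\chi)\to K^*\chi$ in $L^2(\R)$.

The operators $A_{J_n}+tA_\chi$ and $A'_{J_n}+tA'_\chi$ have the same largest eigenvalue. Comparing the first two terms of its perturbation series in $t$ (\cite{kato}) gives
\begin{align}
\delta_n^{-2}\langle v'_n,A'_\chi v'_n\rangle&=\delta_n^{-2}\langle v_n,A_\chi v_n\rangle\longrightarrow\int\chi,\label{eq:pert1}\\
\langle w'_n(\chi),S'_nw'_n(\chi)\rangle&=\langle w_n(\chi),S_nw_n(\chi)\rangle .\label{eq:pert2}
\end{align}
Here $S_n$ equals $(\lambda-A_{J_n})^{-1}$ on $v_n^\perp$ and vanishes on $v_n$, and $S'_n$ is defined likewise.

The spectral gap does not depend on $n$, so $-CA'_{J_n}\le S'_n-\lambda^{-1}\le CA'_{J_n}$. Moreover,
\begin{align*}
\langle w'_n(1_J),A'_{J_n}w'_n(1_J)\rangle&\le\big\|(A'_{J_n})^{1/2}(A'_J)^{1/2}\big\|_\HS^2\;\delta_n^{-2}\langle v'_n,A'_Jv'_n\rangle\\
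&\le C\tr(A_{J_n}A_J)\longrightarrow0 .
\end{align*}
By linearity, $\langle w'_n(\chi),A'_{J_n}w'_n(\chi)\rangle\to0$ for every $\chi$. The same estimates hold without primes. So (\ref{eq:pert2}) and polarization give
\begin{equation}\label{eq:gram}
\langle w'_n(\chi),w'_n(\psi)\rangle\longrightarrow\langle K^*\chi,K^*\psi\rangle .
\end{equation}
Define $UK^*\chi$ to be the weak limit of $w'_n(\chi)$ along a fixed free ultrafilter. The vectors $K^*\chi$ are dense, because $K$ is injective. So $U$ extends to a linear contraction from $L^2(\R)$ to $\fH$.

Let $\eta=K^*\chi$. The Cauchy-Schwarz inequality for the form $A'_J$, together with (\ref{eq:pert1}) and (\ref{eq:gram}), gives
\[
\langle w'_n(\chi),A'_Jw'_n(\chi)\rangle\ge\frac{\langle w'_n(\chi),w'_n(1_J)\rangle^2}{\delta_n^{-2}\langle v'_n,A'_Jv'_n\rangle}\longrightarrow\frac1{|J|}\Big(\int_JK\eta\Big)^2 .
\]
Since $A'_J$ is compact, the left side tends to $\langle U\eta,A'_JU\eta\rangle$ along the ultrafilter. Apply this to the pieces of finer and finer partitions of $J$, and add. We obtain $\langle U\eta,A'_JU\eta\rangle\ge\int_J(K\eta)^2$, that is,
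\[
U^*A'_JU\ge A_J\ge0 .
\]
On the other hand, $\|U^*A'_JU\|_\HS\le\|A'_J\|_\HS=\|A_J\|_\HS$. Hence $U^*A'_JU=A_J$. Then
\[
\|A'_J-UA_JU^*\|_\HS^2=\|UA_JU^*\|_\HS^2-\|A_J\|_\HS^2\le0 .
\]
Thus $A'_J=UA_JU^*$. Also $\|UA_J\|_\HS=\|A_J\|_\HS$, so $U^*U$ is the identity on the range of $A_J$. These ranges span a dense subspace, so $U$ is an isometry.
\end{proof}

\begin{Lem}\label{Lem:sign}
Let $\xi,\eta\in L^2(\R)$ satisfy $\xi\ge0$, $\|\eta\|\le\|\xi\|$ and $|K\eta|=K\xi$ a.e. Then $\eta=\pm\xi$.
\end{Lem}
\begin{proof}
Up to a constant, $K$ is the fractional integral of order $d=\gamma+1\in(0,1/2)$. By Plancherel's theorem,
\[
\|\eta\|^2=C\iint\frac{(K\eta(s)-K\eta(t))^2}{|s-t|^{1+2d}}\,ds\,dt ,
\]
and the same identity holds for $\xi$. Replacing $K\eta$ by $|K\eta|$ strictly decreases the double integral unless $K\eta$ has a constant sign a.e. So $K\eta=\pm K\xi$, and $K$ is injective.
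\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:R}]
By Lemma \ref{Lem:basic}(i), $Y(t)$ has highest order $k$ for $t\ne0$. Let $f_t$ be its kernel in that order.

Substituting $Y$ for $Z$ in the polynomials which approximate $R(\chi)$, we obtain variables $R'(\chi)$ such that $(Y,R')$ has the law of $(Z,R)$. They lie in the sum of the chaoses of order at most $2k$. By Lemma \ref{Lem:basic}, $R'(\chi)=I_2(A'_\chi)$, where $A'$ satisfies the hypothesis of Lemma \ref{Lem:Ros}. Let $U$ be the isometry given by that lemma.

Let $\xi\ge0$. Apply Proposition \ref{Pro:skeleton} to $(Z,R)$ and $(Y,R')$. It gives $\xi'\in\fH$ with $\|\xi'\|\le\|\xi\|$ such that, for all $J$ and $t$,
\[
\int_J(KU^*\xi')^2=\int_J(K\xi)^2,\qquad\langle f_t,\xi'^{\otimes k}\rangle=\langle h_t,\xi^{\otimes k}\rangle .
\]
By Lemma \ref{Lem:sign}, $U^*\xi'=\pm\xi$. Since $\|\xi'\|\le\|\xi\|$, this forces $\xi'=\pm U\xi$. With $\tilde f_t=(U^*)^{\otimes k}f_t$, we have shown that
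\[
\langle\tilde f_t,\xi^{\otimes k}\rangle=(\pm1)^k\langle h_t,\xi^{\otimes k}\rangle\qquad\text{for all }t,
\]
where the sign depends only on $\xi$.

A polynomial which vanishes on the cone $\{\xi\geq0\}$ vanishes identically, and a product of two nonzero polynomials is nonzero. So the sign can be taken independent of $\xi$. After replacing $U$ by $-U$ if necessary, $\tilde f_t=h_t$ for all $t$. Then
\[
\E\big[Y(t)I_k(U^{\otimes k}h_t)\big]=k!\|h_t\|^2=\E Y(t)^2=\E I_k(U^{\otimes k}h_t)^2,
\]
and therefore $Y(t)=I_k(U^{\otimes k}h_t)$.

Suppose that $U_1$ and $U_2$ both represent $Y$. Passing to limits of polynomials, both represent $R'$, so $U_1A_JU_1^*=U_2A_JU_2^*$. For $\xi\ge0$, Lemma \ref{Lem:sign} applies to $\eta=U_1^*U_2\xi$, and gives $U_2\xi=\pm U_1\xi$. As above, the sign does not depend on $\xi$.
\end{proof}

\begin{Cor}\label{Cor:R}
Let $g$ be of Class (R), and let $g'$ be any generalized Hermite kernel. The two processes have the same law if and only if $g'=g$, or $k$ is odd and $g'=-g$.
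\end{Cor}
\begin{proof}
Only necessity needs proof. By Theorem \ref{Thm:R}, $h'_J=U^{\otimes k}h_J$ for an isometry $U$ of $L^2(\R)$.

Let $\pi\xi(x)=a^{-1/2}\xi((x-b)/a)$, where $a>0$ and $b\in\R$. Then $\pi^{\otimes k}h_J=a^{-H}h_{b+aJ}$, and the same holds for $h'$. So $(\pi U)^{\otimes k}h_J=(U\pi)^{\otimes k}h_J$. By the uniqueness in Theorem \ref{Thm:R}, $\pi U=\pm U\pi$. Every $\pi$ is the square of another such operator, so the sign is $+$.

A real isometry which commutes with translations and dilations is a Fourier multiplier $e^{i\vartheta\operatorname{sgn}u}$. Thus $U=\cos\vartheta+\sin\vartheta\,\mathcal H$ for some $\vartheta$, where $\mathcal H$ is the Hilbert transform.

Choose $\eta$ so that $\psi=\int h_1(\cdot,\by)\eta^{\otimes(k-1)}(\by)\,d\by$ is nonzero. Both $\psi$ and
\[
U\psi=\int h'_1(\cdot,\by)(U\eta)^{\otimes(k-1)}(\by)\,d\by
\]
vanish on $(1,\infty)$. A nonzero function in $L^2$ and its Hilbert transform cannot both vanish on an interval. Hence $\sin\vartheta=0$, so $U=\pm1$ and $g'=(\pm1)^kg$.
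\end{proof}

\subsection{Special kernels and examples}\label{Subsec:examples}

The following criterion asks only that the largest exponent in the bound $g^*$ be really present in $g$.

\begin{Pro}\label{Pro:face}
Suppose that $|g|\le g^*$, where $g^*$ is a finite positive combination of monomials (\ref{eq:monomial}). Let $\gamma$ be the largest exponent occurring in $g^*$. Suppose that for a.e.\ $\by\in(0,\infty)^{k-1}$ the limit
\[
b(\by)=\lim_{x\to\infty}x^{-\gamma}g(x,\by)
\]
exists, and that $b$ is not a.e.\ zero. Then $g$ is of Class (R).
\end{Pro}
\begin{proof}
In each monomial, the numbers $\Delta_j=-\gamma_j-1/2$ are at least $\Delta=-\gamma-1/2>0$, and they add up to $1-H$. So $\Delta\le(1-H)/k<1/4$, and $\gamma$ is in the required range. We show that
\[
V_\epsilon=\epsilon^{-2H-2\Delta}\int_0^1\big[(Z(t+\epsilon)-Z(t))^2-\E Z(\epsilon)^2\big]\,dt
\]
converges in $L^2$ to a positive multiple of $R([0,1])$. This suffices, since $V_\epsilon$ is an $L^2$ limit of Riemann sums.

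Write $h=h_{[0,1]}$. By the product formula, $Z(1)^2-\E Z(1)^2$ is a combination with positive coefficients of the variables $I_{2r}(Q_r)$, $1\le r\le k$. Here $Q_r=h\otimes_{k-r}h$ is the contraction of $h$ with itself in $k-r$ variables. By Fubini's theorem, $V_\epsilon$ splits accordingly.

\emph{The terms $r\ge2$.} Consider the covariance of $I_{2r}(Q_r)$ with its shift by $t$, where $|t|\ge2$. Bound $|g|$ by $g^*$ and integrate out the space variables using (\ref{eq:beta}). Each of the $2r$ variables joining the two groups contributes at most $C|t|^{-2\Delta}$. The contracted variables within a group contribute $|s-s'|^{-\beta}$, where $s,s'\in[0,1]$ and $\beta\le2-2H<1$, which is integrable. So the covariance is at most $C(1+|t|)^{-4r\Delta}$ in absolute value, for all $t$.

The corresponding term of $V_\epsilon$ therefore has variance at most
\[
C\int_0^1\!\!\int_0^1|t-t'|^{-4\Delta}\big(1+|t-t'|/\epsilon\big)^{-4(r-1)\Delta}\,dt\,dt' .
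\]
This tends to zero, because $4\Delta<1$.

\emph{The term $r=1$.} Up to a positive constant, its kernel is
\begin{equation}\label{eq:kernelV}
(x,y)\mapsto\int_0^1\Big\langle\epsilon^\gamma h\Big(\frac{x-t}\epsilon,\cdot\Big),\ \epsilon^\gamma h\Big(\frac{y-t}\epsilon,\cdot\Big)\Big\rangle_{L^2(\R^{k-1})}dt .
\end{equation}
By (\ref{eq:beta}), $\|h(x,\cdot)\|^2$ is bounded by a finite sum of terms
\[
C\int_0^1\!\!\int_0^1(s-x)_+^{\gamma_1}(s'-x)_+^{\gamma_1}|s-s'|^{-2(1-H-\Delta_1)}\,ds\,ds' .
\]
Such a term is $O(|x|^{2\gamma})$ at infinity. It is bounded for $|x|\le2$, because $2\gamma_1+2-2(1-H-\Delta_1)=2H-1>0$. Hence $\|h(x,\cdot)\|\le C|x|^\gamma1_{\{x<1\}}$.

As $x\to-\infty$, dominated convergence gives
\[
|x|^{-\gamma}h(x,\cdot)\longrightarrow\bar b:=\int_0^1b(s\bone-\cdot)\,ds\qquad\text{in }L^2(\R^{k-1}).
\]
We have $\bar b\ne0$. Otherwise, since $b$ is homogeneous, $\int_0^tb(s\bone-\cdot)\,ds$ would vanish for all $t>0$, and so would $b$.

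The integrand in (\ref{eq:kernelV}) thus converges to $\|\bar b\|^2(t-x)_+^\gamma(t-y)_+^\gamma$, and it is bounded by $C|t-x|^\gamma|t-y|^\gamma$. The integral of this bound over $t\in[0,1]$ belongs to $L^2(\R^2)$, since $-3/4<\gamma<-1/2$. So (\ref{eq:kernelV}) converges in $L^2(\R^2)$ to $\|\bar b\|^2A_{[0,1]}$.
\end{proof}

\begin{Eg}\label{Eg:power}
Every nonzero symmetric linear combination of monomials (\ref{eq:monomial}) is of Class (R). Indeed, after collecting equal monomials, $b$ is a nontrivial combination of distinct monomials. This covers the Hermite kernels and the symmetrizations of the non-symmetric Hermite kernels. In particular, the processes defined by $\prod_jx_j^{\gamma_j}$ and $\prod_jx_j^{\gamma'_j}$ have proportional laws only if the exponents agree up to a permutation.
\end{Eg}

\begin{Eg}
If $g_0$ is of Class (B), then $\max(g_0,\prod_jx_j^{\alpha/k})$ is of Class (R), with $b(\by)=\prod_jy_j^{\alpha/k}$. The remaining examples in \cite{BT}, namely $|\bx|^\alpha$ and the symmetrized ratios $\prod_jx_j^{a_j}/\sum_jx_j^{q}$, are nonnegative and of Class (B). So Theorem \ref{Thm:B} and Corollary \ref{Cor:R} together distinguish any two different kernels among all these examples.
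\end{Eg}

Fix $k\geq2$ and $\alpha$. Let $\mathcal G$ be the space of all symmetric generalized Hermite kernels with these parameters, together with $0$. Put
\[
\|g\|_{\mathcal G}=\Big\|\int_0^1|g(s\bone-\cdot)|\,ds\Big\|_{L^2(\R^k)} .
\]
By (\ref{eq:norm}), applied to $|g|$, this norm is finite exactly under the integrability condition of Definition \ref{Def:kernel}. By monotone convergence, absolutely summable series converge, so $\mathcal G$ is a Banach space.

\begin{Thm}\label{Thm:generic}
Class (R) contains a dense $G_\delta$ subset of $\mathcal G$. Hence a generic generalized Hermite kernel is determined by the law of its process, up to sign when $k$ is odd.
\end{Thm}
\begin{proof}
Take $\gamma=\alpha/k$. Let $d(g)$ be the $L^2$ distance from $R([0,1])$ to the polynomials of degree at most two in the $Z(t)$. For each $t$, the map $g\mapsto Z(t)$ is continuous from $\mathcal G$ to $L^4(\Omega)$. So $d$ is an infimum of continuous functions, and $\{d=0\}$ is a $G_\delta$ set contained in Class (R).

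Given $g\in\mathcal G$, put
\[
g_n(\bx)=g(\bx)1_{\{|g(\bx)|\le n|\bx|^\alpha\}}+\frac1n\prod_jx_j^{\alpha/k}.
\]
By dominated convergence, $g_n\to g$ in $\mathcal G$. The kernel $g_n$ satisfies the hypothesis of Proposition \ref{Pro:face} with $\gamma=\alpha/k$, so the proof of that proposition gives $d(g_n)=0$.
\end{proof}

\begin{Rem}\label{Rem:open}
Our results do not cover two kernels which are both outside Class (R), unless Theorem \ref{Thm:two} or Theorem \ref{Thm:B} applies to them. The simplest remaining case is that of two sign-changing kernels of Class (B) of order $k\ge3$. We expect uniqueness to hold for all generalized Hermite kernels, but we have not proved this.
\end{Rem}

\section{Converse limit theorem}\label{Sec:converse}

\begin{Thm}\label{Thm:converse}
Let $g$ be a kernel of Class (R) and of order $k$. Let $Y_n(t)=I_k(f_{n,t})$, $t\in\R$, where the $f_{n,t}\in L^2(\R^k)$ are symmetric. Then $Y_n\ConvFDD Z$ if and only if there are linear isometries $U_n$ of $L^2(\R)$ into itself such that
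\begin{equation}\label{eq:converse}
\|f_{n,t}-U_n^{\otimes k}h_t\|\longrightarrow0\qquad\text{for every }t .
\end{equation}
\end{Thm}
\begin{proof}
Sufficiency holds because $I_k(U_n^{\otimes k}h_t)$ has the law of $Z$.

Assume that $Y_n\ConvFDD Z$. In a fixed chaos, tightness implies boundedness in every $L^p$. So the moments converge, and in particular $\|f_{n,t}-f_{n,s}\|\to\|h_t-h_s\|$. It is therefore enough to prove (\ref{eq:converse}) for rational $t$. By a diagonal argument, it is enough to prove that
\begin{equation}\label{eq:ultra}
\lim_{n\to\omega}\ \inf_U\ \max_{t\in T}\|f_{n,t}-U^{\otimes k}h_t\|=0
\end{equation}
for every finite set $T$ and every free ultrafilter $\omega$.

\emph{Step 1: the limit is a polynomial in Gaussian variables.} We work on the ultrapower (Loeb space) of the probability space along $\omega$. A sequence $(I_j(a_n))_n$ with bounded kernels defines a random variable on this space. Joint laws and joint moments of such variables are the limits along $\omega$. Let $\mathcal C_j$ be the closed subspace of $L^2$ formed by these variables. The sequences $(Y_n(t))_n$ define a process $Y$ with values in $\mathcal C_k$, and $Y$ has the law of $Z$.

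Let $\mathcal P_j$ be the orthogonal complement in $\mathcal C_j$ of all the variables $(I_j(a_n\otimes b_n))_n$, where $a_n$ and $b_n$ are bounded, of orders $r$ and $j-r$, and $1\le r<j$. Thus $\mathcal P_1=\mathcal C_1$.

Suppose that $(I_j(e_n))_n\in\mathcal P_j$, with $e_n$ symmetric. Viewed as an operator from $r$ variables to $j-r$ variables, $e_n$ then has operator norm tending to zero along $\omega$. As $\|e_n\|$ is bounded, the contractions $e_n\otimes_re_n$, $1\le r<j$, tend to zero in $L^2$. By the theorems of \citet{NP} and \citet{PT}, multiple integrals whose contractions tend to zero are asymptotically jointly Gaussian. Hence $\mathcal P=\mathcal P_1\oplus\cdots\oplus\mathcal P_k$ is a Gaussian Hilbert space.

Give the elements of $\mathcal P_j$ the weight $j$. Let $\mathcal V_j$ be the closed span of the monomials of total weight at most $j$. By the equivalence of $L^2$ and $L^4$ norms, $\mathcal V_r\mathcal V_s\subset\mathcal V_{r+s}$. By the product formula, $I_j(a_n\otimes b_n)$ differs from $I_r(a_n)I_{j-r}(b_n)$ by integrals of lower order with bounded kernels. Induction on $j$ gives $\mathcal C_j\subset\mathcal V_j$ for $j\le k$.

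In particular, $Y(t)$ lies in the sum of the chaoses of order at most $k$ over $\mathcal P$. Its component of order $k$ involves only $\mathcal P_1$, since a monomial of degree $k$ and weight at most $k$ has all its factors in $\mathcal P_1$.

\emph{Step 2: identification.} By Theorem \ref{Thm:R}, applied over $\mathcal P$, the variables $Y(t)$ have no component of order below $k$. So they lie in the $k$-th chaos over $\mathcal P_1$. Applying the theorem again over $\mathcal P_1$, we get an isometry $U:L^2(\R)\to\mathcal P_1$ with $Y(t)=I_k(U^{\otimes k}h_t)$.

Let $\epsilon>0$. Choose a finite-dimensional subspace $E\subset L^2(\R)$ and tensors $\tilde h_t\in E^{\otimes k}$ with $\|h_t-\tilde h_t\|<\epsilon$ for $t\in T$. The image under $U$ of an orthonormal basis of $E$ is represented by sequences in $L^2(\R)$ which are asymptotically orthonormal. By the Gram-Schmidt procedure we can make them exactly orthonormal.

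This gives isometries $U_n:E\to L^2(\R)$, which we extend to isometries of $L^2(\R)$. The variable $I_k(U^{\otimes k}\tilde h_t)$ is represented by the sequence $(I_k(U_n^{\otimes k}\tilde h_t))_n$. Therefore
\[
\lim_{n\to\omega}\|f_{n,t}-U_n^{\otimes k}h_t\|\le2\epsilon,\qquad t\in T,
\]
which proves (\ref{eq:ultra}).
\end{proof}

\begin{Rem}
With Gaussian noise, the normalized partial sums of a discrete chaos process of order $k$ are multiple integrals of order $k$. So are the partial sums of the $k$-th Hermite polynomial of a standardized Gaussian sequence. Theorem \ref{Thm:converse} therefore describes the domain of attraction of $Z$ within both families, with no regular variation assumed. The $L^2$ convergence of kernels, which is the sufficient condition used in Proposition 4.1 of \cite{BT}, is also necessary once the noise may be changed by isometries. By Example \ref{Eg:power}, this applies to the classical Hermite process of every order $k\geq2$.
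\end{Rem}

\end{document}
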